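\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\numberwithin{equation}{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\gotho}{\mathfrak{o}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\del}{\partial}
\newcommand{\be}{\mathbf{e}}
\newcommand{\spn}{\mathrm{sp}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spf}{Spf}
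\DeclareMathOperator{\Swan}{Swan}

\begin{document}

\title{Variation of differential Swan conductors via determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kedlaya's subharmonicity theorem for the
differential Swan conductor of an overconvergent isocrystal on a surface.
The same argument yields his convexity and monotonicity theorems. It rests
on an elementary formula for the radii of convergence of a $p$-adic
differential module, in terms of the determinant of a large $p$-power of a
generic first-order operator, computed in any basis.
\end{abstract}

\section*{Introduction}

An isocrystal $\calE$ in characteristic $p$ has a differential Swan
conductor along each boundary divisor where it is overconvergent
\cite{swan1, swan2}. On a surface, one can move from a divisor $Z$ into the
monomial valuations centered at a point $z$ of $Z$. Kedlaya's
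subharmonicity theorem \cite[Theorem~4.2.7]{swan2} says that the conductor
starts out as an affine function, that its slope $\Swan'_Z(\calE,z)$ equals
a fixed integer $-\ell$ for almost all $z$, and that
\[
\sum_{z \in Z} (\Swan'_Z(\calE,z) + \ell) \geq
(2 - 2\genus(Z))\,\ell - Z^2 \Swan(\calE,Z)
\]
if $\calE$ is overconvergent along the whole projective curve $Z$. We
reprove this theorem under its original hypotheses (Theorem~\ref{T:main}).
We also recover the convexity and monotonicity theorems
\cite[Theorems~3.4.6 and~4.3.2]{swan2}.

The proofs in \cite{swan2} read radii of convergence from the Newton polygon
attached to a cyclic vector. That polygon sees only small radii and only one
derivation. One is thus led to Frobenius antecedents, to rotations, to a
break decomposition over fringed relative annuli, and to a case analysis
according to the dominant derivation; the variational theory of
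\cite{course, kx} is needed as well. We replace all of this by one formula.
For indeterminates $\xi_0,\dots,\xi_n$, let $P_q$ be the determinant of the
matrix by which
\[
(\xi_0 + \xi_1 \del_1 + \cdots + \xi_n \del_n)^q
\]
acts on a basis. When $q$ is a large power of $p$, the Leibniz rule makes
this operator almost linear, so the leading term of $P_q$ is multiplicative
in $q$ and independent of the basis. As a result, the Gauss norms of $P_q$
compute the radii for all of the derivations at once
(Theorem~\ref{T:formula}). Since the coefficients of $P_q$ are analytic
functions, convexity comes from the three circles theorem and monotonicity
from the maximum principle. Subharmonicity holds because a leading
coefficient of $P_q$ reduces to a rational function on $Z$, whose divisor has
degree zero.

The closest earlier construction is Xiao's \cite{xiao}. He defines refined
radii as roots of eigenvalues of $\del^{p^r}$ in a special basis, obtained
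using Frobenius antecedents, and relates them to slopes of conductors.
Behind both constructions is the linearity of the $p$-curvature \cite{katz}.
Christol and Dwork \cite{cd} used the matrices of the powers of $\del$ to
study the smallest radius. Poineau and Pulita \cite{pp} gave a short
treatment of that radius on curves by potential theory, taking its behavior
on annuli as known. The seminorm in Lemma~\ref{L:pure} is an idea of Dwork
and Robba \cite{dr}; for finer information on the spectrum of a connection,
see Azzouz \cite{azzouz}. Our indeterminates take over the roles of the
rotations and Dwork twists in \cite{swan1, swan2}, and the final count of
degrees on $Z$ is the one in \cite{swan2}.

Apart from the formalism of isocrystals, we import one result on
differential equations: the existence and integrality of the breaks along a
\emph{single} divisor (Theorem~\ref{T:local}). This is the result of
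\cite{swan1} on which the definition of the conductor rests, and it is an
input to \cite{swan2} too. The decomposition theorems of \cite{swan2} are
neither used nor reproved here.

\section{Determinants of differential operators}
\label{sec:det}

This section concerns differential modules over a field. Its goal is
Theorem~\ref{T:formula}.

\setcounter{theorem}{0}
\begin{hypothesis}
In this section, $F$ is a complete nonarchimedean field of characteristic $0$
and residue characteristic $p>0$, with nonzero commuting bounded derivations
$\del_1,\dots,\del_n$. We let $V$ be a differential module over $F$ of
dimension $d \geq 1$, with the supremum norm for some basis. The
\emph{constituents} $V_1,\dots,V_d$ of $V$ are its Jordan-H\"older factors,
each repeated as many times as its dimension.
\end{hypothesis}

\begin{notation}
Write $a \equiv b$ if $|a-b| < |a|$. For a bounded additive operator $T$,
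write $|T|$ for its operator norm and $|T|_{\spn} = \lim |T^k|^{1/k}$ for its
spectral norm. Put $\omega = |p|^{1/(p-1)} = \lim |k!|^{1/k}$ and
\[
f(\del,V) = \log(|\del|_{\spn,V}/\omega).
\]
We have $f(\del,V) \geq f(\del,F)$, because multiplication by $\del^k(a)$ is
the $k$-fold commutator of $\del$ with $a$. The spectral norm of a block
triangular operator is the maximum over its diagonal blocks. If $S$ and $T$
commute, then $|ST|_{\spn} \leq |S|_{\spn}|T|_{\spn}$ and
$|S+T|_{\spn} \leq \max\{|S|_{\spn},|T|_{\spn}\}$.
\end{notation}

\subsection{Pure operators}

\begin{defn}
A bounded operator $T$ is \emph{pure of size $\mu$} if it has a bounded
inverse, $|T|_{\spn} \leq \mu$, and $|T^{-1}|_{\spn} \leq \mu^{-1}$. Both
inequalities are then equalities.
\end{defn}

\begin{lemma} \label{L:pure}
Suppose that $V$ is irreducible, and let $D$ be the action of $\del = \del_i$
on $V$. If $\mu = |D|_{\spn}$ exceeds $|\del|_{\spn,F}$, then $D$ is pure of
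size $\mu$.
\end{lemma}
\begin{proof}
The $F$-span of $\ker D$ is a submodule with a basis killed by $D$. It is not
$V$, since $\mu > |\del|_{\spn,F}$. Hence $D$ is injective.

Fix $\nu$ with $|\del|_{\spn,F} < \nu < \mu$, and put
$c = \sup_k |\del^k|_F\, \nu^{-k}$. Define the \emph{cost} of an expression
$v = \sum_{k=0}^N D^k v_k$ to be $\max_k |v_k| \nu^k$, and let $\|v\|$ be the
infimum of the costs of all expressions for $v$. The identity
\[
a D^k = \sum_{j=0}^k (-1)^j \binom{k}{j} D^{k-j} \circ \del^j(a)
\]
converts an expression for $v$ into one for $av$ with the same $N$,
multiplying the cost by at most $c|a|$. Thus the kernel of the seminorm
$\|\cdot\|$ is a subspace. It is a submodule because the $\del_j$ are bounded
and commute with $D$. If it were zero, then $\|\cdot\|$ would be equivalent
to the $F$-norm $v \mapsto \sup_{a \neq 0} \|av\|/|a|$, hence to $|\cdot|$.
This is impossible, because $\|Dv\| \leq \nu\|v\|$ and $\nu < \mu$. So
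$\|\cdot\| = 0$.

Choose expressions of cost at most $1/(2c)$ for the basis vectors, with a
common $N$. Then each $v$ has an expression of cost at most $|v|/2$ with this
$N$. Applying this again to the term $v_0$, and so on, we obtain in the limit
\[
v = \sum_{k=1}^N D^k v_k, \qquad |v_k| \nu^k \leq |v|.
\]
So $D$ has a bounded inverse, and the numbers $c_m = \nu^m |D^{-m}|$ satisfy
$c_m \leq \max\{c_{m-1},\dots,c_{m-N}\}$. Hence
$|D^{-1}|_{\spn} \leq \nu^{-1}$. Now let $\nu$ tend to $\mu$.
\end{proof}

\begin{lemma} \label{L:leibniz}
Let $D$ be an action on $V$ of a bounded derivation $\del$ of $F$. Suppose
that $D$ has a bounded inverse and that $|\del|_{\spn,F} |D^{-1}|_{\spn} < 1$.
\begin{enumerate}
\item[(a)]
For all $m \in \ZZ$, $a \in F$ and $v \in V$,
\begin{equation} \label{eq:leibniz}
D^m(av) = \sum_{k \geq 0} \binom{m}{k} \del^k(a)\, D^{m-k} v.
\end{equation}
\item[(b)]
Suppose that $D$ is pure of size $\mu$, and that $\del$ extends to a complete
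extension $F'$ of $F$ with $|\del|_{\spn,F'} < \mu$. Then $D$ is pure of size
$\mu$ on $F' \otimes_F V$.
\end{enumerate}
\end{lemma}
\begin{proof}
The series in \eqref{eq:leibniz} converges, and $D$ takes the series for $m$
to the series for $m+1$. Since $D$ is injective, (a) follows from the case
$m=0$.

For (b), put $S(a \otimes v) = \sum_k (-1)^k \del^k(a) \otimes D^{-k-1}v$.
This is well defined on $F' \otimes_F V$: for $b \in F$, by (a), both
$S(ab \otimes v)$ and $S(a \otimes bv)$ equal
\[
\sum_{j,k \geq 0} (-1)^{j+k} \binom{j+k}{j}
\del^k(a) \del^j(b) \otimes D^{-j-k-1} v.
\]
By telescoping, $S$ is a two-sided inverse of $D$. The proof of (a) now gives
\eqref{eq:leibniz} for $a \in F'$ and $v \in V$. The required bounds on
spectral norms follow by letting $m \to \pm\infty$.
\end{proof}

\subsection{Linearization}

\begin{defn}
A \emph{frame} of a finite projective module is a finite family of elements
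$\be_j$ and linear forms $\be_j^*$ such that $v = \sum_j \be_j^*(v) \be_j$
for all $v$. For instance, a basis and its dual form a frame. Given a frame
and an additive operator $D$, define the linear endomorphism
\[
\Psi_m(v) = \sum_j \be_j^*(v)\, D^m \be_j
\]
for $m \geq 0$, and for all $m \in \ZZ$ if $D$ is bijective.
\end{defn}

\begin{lemma} \label{L:det}
Let $\calU$ be the group of additive maps $U\colon V \to V$ with $|U-1| < 1$.
If $S,T \in \GL(V)$ and $T \in \calU S\, \calU$, then $\det T \equiv \det S$.
\end{lemma}
\begin{proof}
By the theory of elementary divisors, the unit lattice has bases $(v_j)$ and
$(v'_j)$ such that $S v_j = a_j v'_j$ with $a_j \in F^\times$. Write
$T U' = U S$ with $U,U' \in \calU$. Then
$T(U'v_j) = U(a_j v'_j) = a_j v''_j$, where $|v''_j - v'_j| < 1$. Since also
$|U'v_j - v_j| < 1$, the claim follows by taking exterior products.
\end{proof}

\begin{prop} \label{P:det}
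Let $D$ be an action on $V$ of a bounded derivation $\del$. Suppose that $V$
has a filtration by $D$-stable subspaces, on whose successive quotients $D$
is pure of size greater than $|\del|_{\spn,F}$. List these sizes as
$\mu_1,\dots,\mu_d$, repeated according to dimension. Fix a frame. Then for
every sufficiently large power $q$ of $p$,
\[
\det \Psi_{qm} \equiv (\det \Psi_q)^m \quad (m \in \ZZ),
\qquad |\det \Psi_q| = (\mu_1 \cdots \mu_d)^q.
\]
If $\Psi'_q$ comes from a second frame, then $\det \Psi'_q \equiv \det \Psi_q$
for every sufficiently large power $q$ of $p$.
\end{prop}
\begin{proof}
By block triangularity, Lemma~\ref{L:leibniz}(a) applies to $V$. For
$m \in q\ZZ$ and $a \in F$, it gives
\[
|D^{-m} a D^m - a| \leq
|a| \sup_{k \geq 1} \left( \min\{1,|q/k|\}\, |\del^k|_F\, |D^{-k}| \right).
\]
Since $|\del^k|_F |D^{-k}| \to 0$, the supremum tends to $0$ as $q$ grows. Now
\[
D^{-m} \Psi_m(v) - v = \sum_j (D^{-m} a_j D^m - a_j) \be_j,
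\qquad a_j = \be_j^*(v).
\]
So for $q$ large, we have $\Psi_m \in D^m \calU$ for all $m \in q\ZZ$. With
Lemma~\ref{L:det}, this proves the last assertion. It also shows that $D^m$
lies in both $\Psi_m \calU$ and $\calU \Psi_{-m}^{-1}$. Therefore
\[
\Psi_{m+m'} \in D^m D^{m'} \calU \subseteq
\calU\, \Psi_{-m}^{-1} \Psi_{m'}\, \calU \qquad (m,m' \in q\ZZ),
\]
and so $\det \Psi_{m+m'} \equiv \det \Psi_{m'} / \det \Psi_{-m}$. Comparing
with the case $m'=0$ gives
$\det \Psi_{m+m'} \equiv \det \Psi_m \det \Psi_{m'}$, which is the first
assertion.

Consequently $\delta = |\det \Psi_q|^{1/q}$ is independent of the frame and
of the large power $q$. In a basis adapted to the filtration, $\Psi_q$ is
block triangular, so to compute $\delta$ we may assume that $D$ is pure of
size $\mu$. In the basis defining the norm,
$\delta^m = |\det \Psi_m| \leq |D^m|^d$ for $m \in q\ZZ$. Letting
$m \to +\infty$ and $m \to -\infty$ gives $\delta = \mu^d$.
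\end{proof}

\subsection{The determinant formula}

\begin{defn} \label{D:P}
Consider a framed finite projective module over a ring $R$, with commuting
actions of derivations $\del_1,\dots,\del_n$. Adjoin indeterminates
$\xi_0,\dots,\xi_n$ killed by the $\del_i$, and put
\[
D = \xi_0 + \xi_1 \del_1 + \cdots + \xi_n \del_n, \qquad
P_m = \det \Psi_m \in R[\xi] \quad (m \geq 0).
\]
The polynomials $P_m$ are compatible with base change on $R$.
\end{defn}

\begin{defn} \label{D:H}
For $y = (y_0,\dots,y_n) \in \RR^{n+1}$, let $|\cdot|_y$ be the Gauss norm on
$F(\xi)$ with $|\xi_0|_y = e^{y_0}$ and $|\xi_i|_y = e^{y_i}/\omega$ for
$i \geq 1$. Put
\[
H(y) = \sum_{j=1}^d
\max\{y_0,\ y_1 + f(\del_1,V_j),\ \dots,\ y_n + f(\del_n,V_j)\}.
\]
Call $y$ \emph{admissible} if $y_0 > y_i + f(\del_i,F)$ for all $i \geq 1$.
Call it \emph{generic} if, in addition, each of the $d$ maxima is attained by
only one entry. The generic points are dense among the admissible ones. They
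fall into finitely many open convex \emph{chambers}, according to which
entries attain the maxima, and $H$ is affine on each chamber.
\end{defn}

\begin{lemma} \label{L:taylor}
Let $F'$ be the completion of $F(\xi)$ for $|\cdot|_y$, and let
$\del = \del_i$. Then $|\del^k/k!|_{F'} \leq e^{k f(\del,F)}$ for all $k$. In
particular, $f(\del,F') = f(\del,F) > -\infty$.
\end{lemma}
\begin{proof}
For $\rho < e^{-f(\del,F)}$, the ring homomorphism
$a \mapsto \sum_k \del^k(a) X^k/k!$ on $F$ is bounded for the $\rho$-Gauss
norm. Applying it to the powers of $a$ shows that its norm is at most $1$.
This proves the bound on $F$. The bound passes to $F[\xi]$ coefficientwise,
to $F(\xi)$ by inverting Taylor series, and to $F'$ by continuity.
\end{proof}

\begin{theorem} \label{T:formula}
Fix a frame of $V$ and a generic $y$. For every sufficiently large power $q$
of $p$, we have
\[
\log |P_q|_y = q H(y), \qquad P_{qm} \equiv P_q^m \quad (m \geq 1),
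\]
where $\equiv$ refers to $|\cdot|_y$. Any two frames give congruent
polynomials $P_q$ once $q$ is large enough.
\end{theorem}
\begin{proof}
On $F' \otimes V_j$, the summands $\xi_0, \xi_1\del_1,\dots,\xi_n\del_n$ of
$D$ commute. By Lemma~\ref{L:taylor} and the Leibniz rule, the logarithms of
their spectral norms are at most the respective entries of the $j$-th maximum
in $H(y)$. Write this maximum as $\log \mu_j$, and let $S$ be the summand
whose entry attains it. Then $S$ is pure of size $\mu_j$. This is clear if
$S = \xi_0$. If $S = \xi_i\del_i$, then admissibility forces
$f(\del_i,V_j) > f(\del_i,F)$, so Lemmas~\ref{L:pure}
and~\ref{L:leibniz}(b) apply.

Now $D = S(1+T)$, where $T$ commutes with $S$ and $|T|_{\spn} < 1$. By the
binomial series, the powers $(1+T)^m$ for $m \in \ZZ$ are uniformly bounded.
So $D$ is pure of size $\mu_j$ on $F' \otimes V_j$. Finally, $D$ is an action
of the derivation $\sum_{i \geq 1} \xi_i \del_i$ of $F'$, whose spectral norm
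is less than $e^{y_0} \leq \mu_j$. Apply Proposition~\ref{P:det} to
$F' \otimes V$.
\end{proof}

\subsection{Change of coordinates}

\begin{defn} \label{D:scale}
Suppose that $t_1,\dots,t_n \in F$ satisfy $\del_i(t_j) = \delta_{ij}$ and
$|t_i^k \del_i^k/k!|_F \leq 1$ for all $k$, so that
$f(\del_i,F) = -\log|t_i|$. Put
\[
g(V) = \max_i \{ f(\del_i,V) + \log|t_i| \} \geq 0.
\]
In the terminology of \cite{swan1}, $e^{g(V)}$ is the \emph{scale} of $V$.
\end{defn}

\begin{lemma} \label{L:coords}
In this situation, let $t'_i, a_i \in F^\times$ and $M \geq 0$ satisfy
\[
(t_j \del_j(t'_i)/a_i)_{i,j} \in \GL_n(\gotho_F), \qquad
|t'_i| \leq e^M |a_i|.
\]
Let $\del'_1,\dots,\del'_n$ be the linear combinations of the $\del_j$ dual
to $dt'_1,\dots,dt'_n$. Then
\[
f(\del'_i,V) + \log|a_i| \leq \max\{g(V), M\}.
\]
\end{lemma}
\begin{proof}
Put $T(v) = \sum_I t^I \del^I(v) X^I/I!$ and $X'_i = (T(t'_i) - t'_i)/a_i$.
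By the chain rule, $T(v) = \sum_I a^I (\del')^I(v) (X')^I/I!$. Fix
$\rho < \min\{e^{-g(V)}, e^{-M}\}$. As a series in $X$, $T(v)$ has
$\rho$-Gauss norm at most a constant times $|v|$. We have $X' = JX + Q(X)$,
where $J \in \GL_n(\gotho_F)$, and $Q$ has order at least $2$ and coefficients
of norm at most $e^M$. Iterating $X = J^{-1}(X' - Q(X))$ expresses each $X_i$
as a series in $X'$ of $\rho$-Gauss norm at most $\rho$. So $T(v)$ satisfies
the same bound as a series in $X'$, which proves the claim.
\end{proof}

\begin{remark} \label{R:monomial}
For an invertible monomial substitution, take $a_i = t'_i$ and $M=0$. The
case $V=F$ and Lemma~\ref{L:taylor} show that the $t'_i$ satisfy the
conditions of Definition~\ref{D:scale}. By symmetry, they define the same
$g(V)$.
\end{remark}

\section{Variation among monomial valuations}
\label{sec:monomial}

We now let the norm on the field vary. The point is that the polynomials $P_m$
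do not depend on it.

\subsection{Gauss norms and breaks}

\begin{hypothesis}
From now on, $K$ is a complete nonarchimedean field of characteristic $0$,
not necessarily discretely valued, with residue field $k$ of characteristic
$p$. Connections are $K$-linear until Subsection~\ref{subsec:base}.
\end{hypothesis}

Here is the result that we import. It is \cite[Theorem~2.7.2]{swan1},
together with the Hasse-Arf property \cite[Theorem~2.8.2]{swan1} for each
summand occurring there. For the independence of choices, see
\cite[\S 2.6]{swan1} and \cite[Definition~2.2.1]{swan2}.

\begin{theorem}[Kedlaya] \label{T:local}
Consider a smooth affine formal scheme over $\gotho_K$ with \'etale
coordinates, one of which, $t$, cuts out an irreducible divisor $Z$ in the
special fibre. Let $\calE$ be an isocrystal of rank $d$ on the complement of
$Z$, overconvergent along $Z$. For small $s>0$, let $V$ be the resulting
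differential module over the function field completed for the supremum norm
on $\{|t| = e^{-s}\}$. There are rational numbers
$b_1 \geq \cdots \geq b_d \geq 0$, independent of the lift and the
coordinates, such that for all sufficiently small $s$ the numbers $g(V_j)$
are $sb_1,\dots,sb_d$. The product of each $b_j$ with its multiplicity is an
integer.
\end{theorem}

By definition, the $b_j$ are the \emph{breaks} of $\calE$ along $Z$, and
their sum is $\Swan(\calE,Z)$. The breaks along a divisorial valuation are
computed on a birational model.

\begin{hypothesis} \label{H:chart}
For the rest of this section, fix the following data.
\begin{itemize}
\item
A smooth formal scheme $\Spf A$ over $\gotho_K$ with irreducible special
fibre, \'etale coordinates $t_1,\dots,t_n \in A$ with dual derivations
$\del_i$, and a point $z$ of the special fibre where all $t_i$ vanish.
Taylor expansion at $z$ embeds $A$ into a power series ring over a finite
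unramified extension of $\gotho_K$. For $w \in [0,\infty)^n$, put
$|\sum c_I t^I|_w = \sup_I |c_I| e^{-w \cdot I}$, and let $F_w$ be the
completion of $\Frac A$ for this norm.
\item
An element $h \in A$ with nonzero reduction, and an isocrystal $\calE$ of
rank $d$ on $\{h \neq 0\}$ overconvergent along $\{h = 0\}$. We realize
$\calE$ as a finite projective module with integrable connection over the
ring $R$ of functions on an affinoid $\{|h| \geq \epsilon\}$ with
$\epsilon < 1$, and we choose a frame.
\item
A cone $C \subseteq [0,\infty)^n$ spanned by a basis of $\ZZ^n$, and a compact
convex neighborhood $\Omega$ of $0$ in $C$ on which $\log|h|_w$ is linear and
at least $\log\epsilon$.
\end{itemize}
For $w \in \Omega$, the ring $R$ maps to $F_w$. Let
$g_1(w) \geq \cdots \geq g_d(w)$ be the values of $g$ on the constituents of
$\calE_w = \calE \otimes_R F_w$, and put $G_i = g_1 + \cdots + g_i$.
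\end{hypothesis}

\begin{defn} \label{D:breaks}
For $w \in C \cap \ZZ^n$ primitive, let $b_j(w)$ be the breaks of $\calE$
along the monomial valuation at $z$ with weights $w$. Extend $b_j$ to
$C \cap \QQ^n$ by homogeneity, and put $B_i = b_1 + \cdots + b_i$. Then
\begin{equation} \label{eq:ray}
g_j(sw) = s\, b_j(w) \qquad (s>0 \text{ sufficiently small, depending on } w).
\end{equation}
Indeed, for $w$ primitive, make an invertible monomial substitution in which
$t_i$ is $(t'_1)^{w_i}$ times a Laurent monomial in $t'_2,\dots,t'_n$. Pull
back $\Spf A$ along the resulting map
$\mathbb{A}^1 \times \mathbb{G}_m^{n-1} \to \mathbb{A}^n$. The valuation
becomes the order of vanishing along a component of $\{t'_1 = 0\}$, and the
field in Theorem~\ref{T:local} is $F_{sw}$. So \eqref{eq:ray} follows from
Remark~\ref{R:monomial}. For $w=0$, both sides vanish because $\calE$ is
convergent.
\end{defn}

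We say that an affine function $L$ \emph{supports} a function $\phi$ at a
point if $L \leq \phi$ everywhere, with equality at that point. For convex
$\phi$, it is enough to check this near the point.

\begin{lemma} \label{L:gauss}
For $Q \in R[\xi]$, the Gauss norm $|Q|_{w,y}$ is continuous on
$\Omega \times \RR^{n+1}$. Its logarithm is convex, and has a supporting
affine function at each point where it is finite.
\end{lemma}
\begin{proof}
First let $Q \in A_K$ be nonzero. Then $\log|Q|_w$ is a supremum of affine
functions, so it is convex and lower semicontinuous. It is upper
semicontinuous because, for $\delta \in (0,1)$ and $w'$ near $w$,
$|Q|_{w'} \leq |Q|_{(1-\delta)w} \leq |Q|_w^{1-\delta} |Q|_0^{\delta}$.

To find a supporting function, we check that the supremum is attained. Expand
$Q$ in the variables $t_i$ with $w_i > 0$. The coefficients are uniformly
bounded functions on the smooth locus where these variables vanish, so some
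term has the largest norm. On the component containing $z$, its coefficient
is a scalar times a function with nonzero reduction. Such a function has a
unit among its Taylor coefficients at $z$.

As $\log|h|_w$ is linear, the lemma follows for $Q \in A_K[1/h][\xi]$. A
general $Q$ is a limit of such elements, locally uniformly in $(w,y)$. Near a
point where $|Q|_{w,y} \neq 0$, a close enough approximation has the same norm
as $Q$. This proves all of the assertions.
\end{proof}

\subsection{Convexity}

In the next proposition, we may replace $\del_1,\dots,\del_n$ by any commuting
basis of the $R$-module that they span; this does not affect the constituents
of $\calE_w$. Define $P_m \in R[\xi]$ using that basis. Apply
Definition~\ref{D:H} to $\calE_w$ to define $H(w,y)$, and admissible and
generic pairs $(w,y)$.

\begin{prop} \label{P:H}
The function $H$ has the following properties.
\begin{enumerate}
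\item[(a)]
It satisfies the convexity inequality at any three collinear admissible points.
\item[(b)]
If $|\cdot|_w \leq |\cdot|_{w'}$ on $R$, and both $(w,y)$ and $(w',y)$ are
admissible, then $H(w,y) \leq H(w',y)$.
\item[(c)]
Let $(w,y)$ be generic, let $q$ be as in Theorem~\ref{T:formula} at this
point, and let $L$ support $q^{-1}\log|P_q|$ at $(w,y)$. Then $L \leq H$ at
every admissible point, and $L(w,\cdot) = H(w,\cdot)$ on the closure of the
chamber of $y$.
\end{enumerate}
\end{prop}
\begin{proof}
By Theorem~\ref{T:formula}, at generic points $H$ is the limit of the convex
functions $p^{-m} \log|P_{p^m}|$. This gives (a) and (b) at generic points.
In (c), the congruence $P_{qm} \equiv P_q^m$ persists near $(w,y)$ by
continuity. Hence $L$ supports $(qm)^{-1} \log|P_{qm}|$ for every $m \geq 1$,
and so $L \leq H$ at generic points. All three inequalities extend to
admissible points by perturbing the $y$-coordinates, in which $H$ is
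continuous. Finally, on the chamber of $y$, the difference
$H(w,\cdot) - L(w,\cdot)$ is affine and nonnegative, and vanishes at an
interior point. So it is zero.
\end{proof}

\begin{cor} \label{C:convex}
The function $\Phi(w,\lambda) = \sum_j \max\{\lambda, g_j(w)\}$ is convex on
$\Omega \times [0,\infty)$, and has a supporting affine function at each point
with $\lambda > 0$. The functions $G_i$ are convex on $\Omega$.
\end{cor}
\begin{proof}
Use the basis $\del_1,\dots,\del_n$. For $\lambda>0$, the point
$(w,(\lambda,-w))$ is admissible, and $H$ takes the value $\Phi(w,\lambda)$
there. Every admissible $y$ lies in the closure of a chamber, so
Proposition~\ref{P:H}(a),(c) gives the claims about $\Phi$. The claim about
$G_i$ follows from
\begin{equation} \label{eq:legendre}
G_i(w) = \inf_{\lambda > 0} \{ \Phi(w,\lambda) - (d-i)\lambda \},
\end{equation}
since minimizing over one variable preserves convexity.
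\end{proof}

\subsection{Integral polyhedrality}

The next lemma is a variant of \cite[Theorem~2.4.2]{part3}. On an orthant it
has a quick proof.

\begin{lemma} \label{L:poly}
Let $\phi\colon \QQ_{\geq 0}^N \to \QQ$ be convex, positively homogeneous and
lower semicontinuous, with integer values on $\ZZ_{\geq 0}^N$. Then $\phi$ is
the maximum of finitely many linear forms with integer coefficients.
\end{lemma}
\begin{proof}
Note that $\phi$ is subadditive. Fix $w \in \ZZ_{>0}^N$. For $v \in \ZZ^N$,
the integers $\phi(mw+v) - m\phi(w)$ are defined for large $m$ and are
nonincreasing in $m$. The sequences for $v$ and $-v$ have nonnegative sum, so
each is eventually constant. The limit $\phi_w\colon \ZZ^N \to \ZZ$ is
subadditive and positively homogeneous, is at most $\phi$ on the orthant, and
satisfies $\phi_w(v+w) = \phi_w(v) + \phi(w)$. Starting from $\phi_w$, repeat
this operation with each standard basis vector in place of $w$. Each step
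preserves the translation identities already obtained. We end with an
integral linear form which is at most $\phi$ and agrees with $\phi$ at $w$.

The integral linear forms bounded by $\phi$ have coefficients bounded above.
By Dickson's lemma, finitely many of them dominate all the others
coefficientwise. Their maximum equals $\phi$ on $\QQ_{>0}^N$. On the boundary
it is at most $\phi$ by construction, and at least $\phi$ by lower
semicontinuity.
\end{proof}

\begin{theorem} \label{T:poly}
Under Hypothesis~\ref{H:chart}, each of the functions $d!\,B_i$ and $B_d$ on
$C \cap \QQ^n$ is the maximum of finitely many linear forms with integer
coefficients.
\end{theorem}
\begin{proof}
On the rational points of $C \times [0,\infty)$, put
$\phi(w,\lambda) = \sum_j \max\{\lambda, b_j(w)\}$. This function is
homogeneous, and is integral at lattice points by Theorem~\ref{T:local}. By
\eqref{eq:ray}, it equals $\Phi(sw,s\lambda)/s$ for small $s$, so it is
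convex. If $\lambda>0$, choose $L$ supporting $\Phi$ at $(sw,s\lambda)$ for a
small $s$. Near that point $\Phi$ is linear along the ray, so $L$ has no
constant term. Hence $L$ supports $\phi$ at $(w,\lambda)$. Thus $\phi$ is
lower semicontinuous where $\lambda>0$, and then everywhere because it is
$d$-Lipschitz in $\lambda$.

So Lemma~\ref{L:poly} applies to $\phi$, and setting $\lambda=0$ settles
$B_d$. As in \eqref{eq:legendre}, $B_i$ is obtained by minimizing the
polyhedral function $\phi - (d-i)\lambda$ over $\lambda$. It is therefore
convex and polyhedral, in particular continuous. By Theorem~\ref{T:local},
Lemma~\ref{L:poly} now applies to $d!\,B_i$.
\end{proof}

\begin{remark}
Take $h = t_1 \cdots t_n$ and $C = [0,\infty)^n$, and restrict to the simplex
$w_1 + \cdots + w_n = 1$. This gives the convexity theorem
\cite[Theorem~3.4.6]{swan2}.
\end{remark}

\section{Variation along a curve on a surface}
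\label{sec:surface}

We now bound the slope of the conductor at each point of a divisor, from
above by Proposition~\ref{P:H}(b) and from below by Proposition~\ref{P:H}(c).
The main theorem follows by comparing the two bounds.

\setcounter{theorem}{0}
\begin{hypothesis} \label{H:surface}
In this section, $k$ is algebraically closed and $Z$ is a smooth irreducible
curve on a smooth irreducible projective surface $\Xbar$ over $k$. We let
$Y \subseteq \Xbar$ be the complement of a divisor not containing $Z$, and
$\calE$ an isocrystal of rank $d$ on a dense open subscheme $X$ of $Y$,
overconvergent along $Y \setminus X$.
\end{hypothesis}

\begin{notation}
For $z \in Z \cap Y$, choose local parameters $x,\tau$ at $z$ such that $\tau$
defines $Z$. For $r \in [0,1] \cap \QQ$, the monomial valuation with weights
$(r,1)$ does not depend on this choice. Let $b_j(z,r)$ be the breaks of
$\calE$ along it, normalized with respect to $\tau$, that is, divided by the
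denominator of $r$. Let $B_i(z,r)$ be their partial sums. At $r=0$ we get the
breaks $b_j$ along $Z$ and their partial sums $B_i$. We call
$i \in \{1,\dots,d\}$ a \emph{vertex} if $i=d$ or $b_i > b_{i+1}$.
\end{notation}

\subsection{Charts}

\begin{defn} \label{D:charts}
Cover $Z \cap Y$ by finitely many affine open subschemes of $Y$ meeting $Z$,
called \emph{charts}. Each is to have a smooth lift $\Spf A$ with \'etale
coordinates $(x,\tau)$ such that $\tau$ cuts out $Z$. We require the first
chart $O$ to satisfy $O \setminus Z \subseteq X$, and we call its coordinates
$(u,t)$. We can arrange for $O$ to contain any one given point of $Z \cap Y$
at which $Z \cup (\Xbar \setminus X)$ is smooth.

The reductions of $u,t$ are rational functions on $\Xbar$. In each chart,
choose $h_0 \in A$, not identically zero on $Z$, with the following
properties. The locus $\{\tau h_0 \neq 0\}$ lies in $X$; the two rational
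functions have lifts $u \in A[1/h_0]$ and $t = \gamma\tau$ with
$\gamma \in A[1/h_0]^\times$; and the Jacobian of $(u,t)$ is a unit in
$A[1/h_0]$. In the first chart take $h_0 = 1$. Put $h = \tau h_0$, and choose
$R$ and a frame as in Hypothesis~\ref{H:chart}. In every chart, we define
$P_m$ and $H$ using the derivations $\del_u,\del_t$ dual to $du,dt$.

When working at a point $z \in Z$ of a chart, we translate $x$ by a constant
so that it vanishes at $z$. We write $w = (\sigma,s)$ for the weights of
$(x,\tau)$, and put
\[
n_z = \ord_z (du|_Z), \qquad c_z = \ord_z (\gamma|_Z).
\]
\end{defn}

\begin{lemma} \label{L:order}
Let $\psi$ be a ratio of elements of $A$ whose denominator is not identically
zero on $Z$, and let $N \in \ZZ$. For $0 < s \leq 1$ and $\sigma/s$
sufficiently small,
\[
|\psi|_{\sigma,s} = e^{-\sigma \ord_z(\psi|_Z)} \ \text{ if } \psi|_Z \neq 0,
\qquad
|\psi|_{\sigma,s} < e^{-N\sigma} \ \text{ if } \psi|_Z = 0.
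\]
\end{lemma}
\begin{proof}
We may assume $\psi \in A$. If $\psi|_Z$ has order $m$ at $z$, then the
coefficient of $x^m$ is a unit, the finitely many coefficients of lower powers
of $x$ have norm less than $1$, and the terms divisible by $\tau$ have norm at
most $e^{-s}$. If $\psi|_Z = 0$, then $\psi \in \tau A + cA$ for some
$c \in K$ with $|c|<1$. Both claims follow.
\end{proof}

\begin{cor} \label{C:affine}
There is $s_1>0$ such that at every $z \in Z \cap Y$,
Hypothesis~\ref{H:chart} holds with $C$ spanned by $(0,1)$ and $(1,N_z)$ for
some integer $N_z \geq 1$, and with $\Omega = C \cap \{s \leq s_1\}$. The
functions $b_j(z,r)$ are affine in $r$ near $0$.
\end{cor}
\begin{proof}
For $N_z$ large, Lemma~\ref{L:order} shows that $\log|h|_{\sigma,s}$ is linear
and at least $-2s$ on $C \cap \{s \leq 1\}$. As there are finitely many
charts, the first claim follows. The second is then a consequence of
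Theorem~\ref{T:poly}.
\end{proof}

Write $B'_i(z)$ for the right slope of $B_i(z,r)$ at $r=0$.

\begin{defn} \label{D:ell}
Choose an affine open subscheme meeting $Z$ and contained in the locus
$\{h_0 \neq 0\}$ of every chart. Over it, each of our lifts is \'etale over
the formal $(u,t)$-plane. Hence these lifts are uniquely isomorphic,
compatibly with $(u,t)$. Since $\calE$ is an isocrystal, its realizations are
identified on $\{|t| \geq e^{-s_1}\}$ in this common lift, after decreasing
$s_1$. For every chart and every $z$, the norm $|\cdot|_{0,s}$ is the supremum
norm on $\{|t| = e^{-s}\}$. Equivalently, it is the Gauss norm on Laurent
series in $t$ whose coefficients are functions on $\{t=0\}$. So the module
$\calE_{(0,s)}$, with the actions of $\del_u$ and $\del_t$, depends neither on
the chart nor on $z$.

Decrease $s_1$ so that $g_j(0,s) = s b_j$ for $s \leq s_1$ in every chart. Fix
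$s_0 \in (0,s_1)$. For the constituents $V_j$ of $\calE_{(0,s_0)}$, put
\[
\alpha_j = f(\del_u,V_j) \geq 0, \qquad \beta_j = f(\del_t,V_j) - s_0 \geq 0,
\]
and number them so that $\max\{\alpha_j,\beta_j\} = s_0 b_j$. For a vertex
$i$, let $\ell_i$ be the number of indices $j \leq i$ with
$\alpha_j > \beta_j$.
\end{defn}

\subsection{Bounds on slopes}

\begin{prop} \label{P:upper}
For every vertex $i$ and every $z \in Z \cap O$, we have
$B'_i(z) + \ell_i \leq 0$.
\end{prop}
\begin{proof}
In the first chart $h=t$, so $|\cdot|_{\sigma,s_0} \leq |\cdot|_{0,s_0}$ on
$R$. For $\lambda>0$, Proposition~\ref{P:H}(b) with
$y = (\lambda,-\sigma,-s_0)$ gives
\[
\sum_j \max\{\lambda, g_j(\sigma,s_0)\} \leq
\sum_j \max\{\lambda, \alpha_j - \sigma, \beta_j\}.
\]
By \eqref{eq:legendre}, $G_i(\sigma,s_0)$ is at most the sum of the $i$
largest of the numbers $\max\{\alpha_j - \sigma,\beta_j\}$. For small $\sigma$
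this sum is $s_0 B_i - \ell_i \sigma$, because $i$ is a vertex. On the other
hand, for small rational $r$, the function $s \mapsto G_i(rs,s)$ is convex and
equals $s B_i(z,r)$ near $0$. Therefore
\[
s_0 B_i(z,r) \leq G_i(rs_0,s_0) \leq s_0 (B_i - \ell_i r). \qedhere
\]
\end{proof}

\begin{prop} \label{P:lower}
For every vertex $i$, there are $a \in k(Z)^\times$ and a power $q$ of $p$
such that
\[
B'_i(z) + \ell_i \geq c_z B_i - n_z \ell_i - \frac{\ord_z(a)}{q}
\qquad (z \in Z \cap Y).
\]
\end{prop}
\begin{proof}
If all breaks along $Z$ vanish, take $a=1$. Otherwise we may assume $b_i>0$.
Indeed, if $b_i = 0$, then replacing $i$ by the number of positive breaks
changes neither $B_i$ nor $\ell_i$, and does not increase $B'_i(z)$. Choose
$b$ with $b_{i+1} < b < b_i$, where $b_{d+1} = 0$.

We first construct $a$. For small $\eta>0$, the point
$y^0 = (bs_0,-\eta,-s_0)$ is generic at $w^0 = (0,s_0)$. Its chamber has
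$(bs_0,0,-s_0)$ in its closure. On this chamber, $H$ has slope $d-i$ in $y_0$
and slope $\ell_i$ in $y_1$. Take $q$ so large that Theorem~\ref{T:formula}
holds at $(w^0,y^0)$ for the frames of all the charts, and that the resulting
polynomials $P_q$ are congruent there. Choose a term $\Delta \xi^I$ of $P_q$
of largest norm at $(w^0,y^0)$, with the same $I$ in every chart. The
coefficients $\Delta$ of the various charts are congruent at $(0,s_0)$, hence
at $(0,s)$ for $s$ near $s_0$. For all $s$ slightly greater than $s_0$, one
fixed term strictly dominates the Laurent series of $\Delta$ in $t$. For these
$s$ we thus have, in every chart,
\begin{equation} \label{eq:leading}
\Delta \equiv \kappa\, \tilde{a}\, t^{\nu} \quad \text{for } |\cdot|_{0,s},
\end{equation}
where $\kappa \in K^\times$, $\nu \in \ZZ$, and $\tilde{a}$ lifts some
$a \in k(Z)^\times$. Two lifts of $a$ are congruent for $|\cdot|_{0,s}$, so in
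each chart we may take $\tilde{a}$ to be a ratio as in Lemma~\ref{L:order}.

Now fix $z$ and a chart containing it. By continuity, \eqref{eq:leading}
persists in a neighborhood in $\Omega$ of each of the above points $(0,s)$.
There, by Lemma~\ref{L:order},
\[
\log|\Delta|_{\sigma,s} = \log|\kappa| - \sigma \ord_z(a) - \nu (s + c_z\sigma).
\]
By convexity and continuity, the right side supports $\log|\Delta|$ at $w^0$.
Adding $\log|\xi^I|_y$ and dividing by $q$, we obtain a function $L$ as in
Proposition~\ref{P:H}(c). By that proposition, $L$ has slopes $d-i$ and
$\ell_i$ in $y_0$ and $y_1$. We will evaluate the inequality $L \leq H$ at
\[
w = (\sigma,s), \qquad y = (bs,\ -(n_z+1)\sigma,\ -s-c_z\sigma),
\]
where $0 < s \leq s_1$ and $\sigma/s$ is small.

To bound $H$ at this point, apply Lemma~\ref{L:coords} over $F_w$ to pass
from $(x,\tau)$ to $(u,t)$, with $(a_1,a_2) = (x^{n_z+1},t)$. Thus
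$\log|a_1| = y_1$ and $\log|a_2| = y_2$. The matrix in that lemma is
\[
\begin{pmatrix}
\del_x(u)/x^{n_z} & \tau\del_\tau(u)/x^{n_z+1} \\
x\del_x(\gamma)/\gamma & 1 + \tau\del_\tau(\gamma)/\gamma
\end{pmatrix}.
\]
By Lemma~\ref{L:order}, its diagonal entries have norm $1$ and its upper
right entry has norm less than $1$. The lower left entry has norm at most $1$
because $|x\del_x|_{F_w} \leq 1$. Also $|u|_w \leq e^{M_z\sigma}|a_1|_w$ for a
constant $M_z \geq 0$. Once $M_z \sigma < bs$, the lemma applied to $F_w$
shows that $(w,y)$ is admissible. Applied to the constituents of $\calE_w$, it
shows that $H(w,y) \leq \sum_j \max\{bs, g_j(w)\}$. So $L \leq H$ gives
\begin{equation} \label{eq:minorant}
c + c'(s + c_z\sigma) + (d-i)bs
- \Bigl( (n_z+1)\ell_i + \frac{\ord_z(a)}{q} \Bigr) \sigma
\leq \sum_j \max\{bs, g_j(\sigma,s)\}
\end{equation}
for some constants $c,c'$.

For $\sigma = 0$, the right side of \eqref{eq:minorant} is $sB_i + (d-i)bs$.
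Equality holds at $(0,s_0)$, because $(bs_0,0,-s_0)$ lies in the closure of
the chamber of $y^0$. Since $s_0$ is interior to $(0,s_1)$, this forces $c=0$
and $c' = B_i$. Finally, let $r>0$ be rational and so small that exactly $i$
of the $b_j(z,r)$ exceed $b$, as Corollary~\ref{C:affine} permits. For
$\sigma = rs$ and $s$ small, the right side of \eqref{eq:minorant} is
$sB_i(z,r) + (d-i)bs$. Hence for all small rational $r>0$,
\[
B_i(z,r) \geq B_i +
\Bigl( c_z B_i - (n_z+1)\ell_i - \frac{\ord_z(a)}{q} \Bigr) r. \qedhere
\]
\end{proof}

\subsection{Subharmonicity and monotonicity}

\begin{theorem} \label{T:main}
Assume Hypothesis~\ref{H:surface}, and let $i$ be a vertex.
\begin{enumerate}
\item[(a)]
At every $z \in Z \cap Y$, all of the functions $b_j(z,r)$, and hence their
partial sums, are affine in $r$ near $0$.
\item[(b)]
The integer $\ell_i \in \{0,\dots,i\}$ satisfies $B'_i(z) = -\ell_i$ for all
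$z \in Z \cap Y$ outside a finite set.
\item[(c)]
If $Z \subseteq Y$, then
\[
\sum_{z \in Z} (B'_i(z) + \ell_i) \geq (2 - 2\genus(Z))\,\ell_i - Z^2 B_i.
\]
\item[(d)]
If $Z \cup (\Xbar \setminus X)$ is smooth at $z \in Z \cap Y$, then
$B'_i(z) + \ell_i \leq 0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) is in Corollary~\ref{C:affine}. Almost all $z$ lie in $O$ and satisfy
$c_z = n_z = \ord_z(a) = 0$. For these $z$, Propositions~\ref{P:upper}
and~\ref{P:lower} give (b). For (c), sum Proposition~\ref{P:lower} over $Z$,
using
\[
\sum_z \ord_z(a) = 0, \qquad \sum_z n_z = 2\genus(Z) - 2, \qquad
\sum_z c_z = (\operatorname{div}(t) - Z) \cdot Z = -Z^2.
\]
By (b), $\ell_i$ does not depend on our choices. So in (d) we may choose $O$
to contain $z$, and apply Proposition~\ref{P:upper}.
\end{proof}

\begin{remark}
For $i=d$ we have $B_d = \Swan(\calE,Z)$ and $B'_d(z) = \Swan'_Z(\calE,z)$,
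and (a)--(c) are \cite[Theorem~4.2.7]{swan2}. Since $\ell_i$ does not depend
on $s_0$, it counts those of the first $i$ constituents on which $\del_t$ is
not dominant at radii near $1$. So (d), together with (b), is
\cite[Theorem~4.3.2]{swan2}.
\end{remark}

\subsection{Derivations of the base field}
\label{subsec:base}

The running hypothesis of \cite{swan2} also allows $K$ to carry commuting
derivations $\del/\del\theta_1,\dots,\del/\del\theta_m$, with parameters
$\theta_l \in K$ as in Definition~\ref{D:scale}. These act on $\calE$ and
enter into the scale. The breaks are then defined by the corresponding form of
Theorem~\ref{T:local} (see \cite[Remark~1.0.2]{swan2}). Our proofs cover this
case if one treats the $\theta_l$ as further coordinates whose norms stay
fixed, as follows.

In Section~\ref{sec:monomial}, extend the new derivations so that they kill
the $t_i$. They then act coefficientwise on Taylor expansions, so
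Definition~\ref{D:scale} applies to every $F_w$. Each of them contributes an
indeterminate and a coordinate of $y$. Set that coordinate equal to
$\log|\theta_l|$ wherever a particular $y$ is specified.

In Section~\ref{sec:surface}, define $P_m$ and $H$ using the derivations dual
to $(u,t,\theta)$. Let $\beta_j$ be the maximum of $f(\del_t,V_j) - s_0$ and
the numbers $f(\del/\del\theta_l,V_j) + \log|\theta_l|$. To make $y^0$
generic, perturb its new coordinates by amounts much smaller than $\eta$. The
slopes of $H$ in $y_0$ and $y_1$ are still $d-i$ and $\ell_i$, and the other
slopes affect only the constants $c,c'$ in \eqref{eq:minorant}.

It remains to check the enlarged matrix in Lemma~\ref{L:coords}, where we
take the new $t'$ and $a$ both equal to $\theta_l$. Its new rows are rows of
the identity matrix. Since $k$ is perfect, $\theta_l\,\del/\del\theta_l$
induces the zero derivation on $k$, hence on the special fibre of each chart.
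So the new entries in the first two rows have norm less than $1$ by
Lemma~\ref{L:order}, and the matrix is still invertible over $\gotho_{F_w}$.
Nothing else changes.

\begin{thebibliography}{99}

\bibitem{azzouz}
T.A. Azzouz, Spectrum of $p$-adic linear differential equations I: The shape
of the spectrum, arXiv:\texttt{2111.03548}.

\bibitem{cd}
G. Christol and B. Dwork, Modules diff\'erentiels sur des couronnes,
\textit{Ann. Inst. Fourier} \textbf{44} (1994), 663--701.

\bibitem{dr}
B. Dwork and P. Robba, On ordinary linear $p$-adic differential equations,
\textit{Trans. Amer. Math. Soc.} \textbf{231} (1977), 1--46.

\bibitem{katz}
N.M. Katz, Nilpotent connections and the monodromy theorem: applications of a
result of Turrittin, \textit{Publ. Math. IH\'ES} \textbf{39} (1970), 175--232.

\bibitem{swan1}
K.S. Kedlaya, Swan conductors for $p$-adic differential modules, I: A local
construction, \textit{Algebra Number Theory} \textbf{1} (2007), 269--300.

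\bibitem{swan2}
K.S. Kedlaya, Swan conductors for $p$-adic differential modules, II: Global
variation, arXiv:\texttt{0705.0031}. Numbering refers to the version dated
November 24, 2008.

\bibitem{part3}
K.S. Kedlaya, Semistable reduction for overconvergent $F$-isocrystals, III:
Local semistable reduction at monomial valuations, \textit{Compos. Math.}
\textbf{145} (2009), 143--172.

\bibitem{course}
K.S. Kedlaya, \textit{$p$-adic Differential Equations}, Cambridge Univ. Press,
2010.

\bibitem{kx}
K.S. Kedlaya and L. Xiao, Differential modules on $p$-adic polyannuli,
\textit{J. Inst. Math. Jussieu} \textbf{9} (2010), 155--201.

\bibitem{pp}
J. Poineau and A. Pulita, Continuity and finiteness of the radius of
convergence of a $p$-adic differential equation via potential theory,
arXiv:\texttt{1209.6276}.

\bibitem{xiao}
L. Xiao, On the refined ramification filtrations in the equal characteristic
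case, arXiv:\texttt{0911.1802}.

\end{thebibliography}
\end{document}
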